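\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\real}{\mathbb R}
\newcommand{\del}{\partial}
\newcommand{\one}{\mathbf 1}
\newcommand{\Crit}{\mathcal C}
\newcommand{\Index}{\mathcal I}
\newcommand{\Bessel}{\mathcal B}
\newcommand{\Fourier}{\mathcal F}
\newcommand{\dfl}{\,\lfloor d\chi\rfloor}
\newcommand{\dce}{\,\lceil d\chi\rceil}

\begin{document}

\title{Euler-Bessel and Euler-Fourier Index Formulae,\\ One Ray at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the index formulae of Ghrist and Robinson for the Euler-Bessel and Euler-Fourier transforms. Delete from a compact definable set the points at which rays leave it. What remains on each ray is a union of half-open intervals, and so has Euler characteristic zero. Applied to excursion sets, this gives the boundary formula; applied to small boxes, it gives the formula over critical points. The argument holds for every compact definable set and every definable norm. It also settles how to count rays that graze the boundary, where the original statement needs a correction.
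\end{abstract}

\section{Introduction}

An integral transform is much easier to evaluate once it has been reduced to a few critical values. Ghrist and Robinson \cite[Theorems 4.2 and 4.4]{GR} found such a reduction for their \textsc{Euler-Bessel} and \textsc{Euler-Fourier} transforms. The transform of a domain is a difference of Euler integrals over the far and near sides of its boundary, and each integral concentrates on critical points.

Their proof, which reappears in the survey \cite[\S27]{CGR}, has four stages. It treats star-convex domains, passes to a difference of two cones, appeals to an induction for several cones, and discards the lateral faces of the cones. Later work extends the index-theoretic viewpoint to other kernels \cite[\S8]{L} and to weighted polytopal complexes \cite{LOP}. We know of no other proof of the boundary form of the theorem.

This paper offers the following:
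\begin{enumerate}
\item A proof in which one observation about half-open intervals (Lemma \ref{lem:ray}) replaces all four stages;
\item The same formulae for arbitrary compact definable sets, of any dimension and with any singularities; and
\item A precise rule for grazing rays. In \cite{GR} the two sides of the boundary are defined with a parenthetical instruction to take closures. Taken literally, this makes the first formula false, even for a smooth domain in $\real^3$ (Example \ref{ex:cavity}). We prove it with the entry and exit sets themselves.
\end{enumerate}

The ingredients have a history. Counting endpoints of intervals goes back to Hadwiger's construction of the Euler characteristic \cite{H}, and splitting a boundary into entry and exit sets goes back to Morse \cite{M}. The difference of a lower and an upper integral over the whole set, which is our starting point, appears in \cite{BG,L}. Nothing in \S\ref{sec:background} is new. It includes a proof of the Morse formula that \cite{GR} quotes from \cite{BG}, so that only textbook facts are assumed.

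\section{Background: Euler calculus}
\label{sec:background}

Fix an o-minimal structure on the real field, and a finite-dimensional real vector space $V$ with a definable norm. The \textsc{Euler characteristic} $\chi$ of a definable set counts its open cells with sign $(-1)^{\dim}$. It is additive, it vanishes on half-open intervals, and on compact sets it is the alternating sum of the Betti numbers. For a definable function $g$ with finitely many values, $\int g\,d\chi=\sum_c c\,\chi\{g=c\}$. We use three standard facts.
\begin{itemize}
\item \textsc{Fubini} \cite[Ch.~4]{vdD}. For a definable map $Y\to Z$, the Euler characteristic of the fibre is a definable function on $Z$ with finitely many values, and its integral is $\chi(Y)$.
\item \textsc{Hardt triviality} \cite[Ch.~9]{vdD}. A continuous definable $g:Y\to\real$ is definably homeomorphic to a projection $F\times J\to J$ over each interval $J$ complementary to some finite subset of $\real$.
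\item \textsc{Triangulation} \cite[Theorem 4.5]{C}. If $Y$ is compact and $g:Y\to\real$ is continuous and definable, then $Y$ has a finite definable triangulation, compatible with finitely many given definable subsets, in which $g$ is affine on each simplex.
\end{itemize}

Let $f:V\to\real$ be continuous and definable. The lower and upper integrals of \cite{BG} over a bounded definable set $Y$ are
\begin{equation}
\label{eq:excursion}
\begin{aligned}
\int_Y f\dfl&=\int_0^\infty \chi(Y\cap\{f\ge r\})-\chi(Y\cap\{f<-r\})\,dr,\\
\int_Y f\dce&=\int_0^\infty \chi(Y\cap\{f> r\})-\chi(Y\cap\{f\le -r\})\,dr.
\end{aligned}
\end{equation}
For $p\in V$, put $s=f(p)$ and let $B_\epsilon(p)$ be the closed ball. The \textsc{co-index} and \textsc{index} of $f$ on $Y$ at $p$ are
\begin{equation}
\label{eq:index}
\begin{aligned}
\Index^*_Y(p)&=\chi(Y\cap B_\epsilon(p)\cap\{f<s+\delta\}),\\
\Index_*^Y(p)&=\chi(Y\cap B_\epsilon(p)\cap\{f>s-\delta\}),
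\end{aligned}
\qquad 0<\delta\ll\epsilon\ll1.
\end{equation}
Both vanish off the closure $\overline Y$. All four quantities are additive in $\one_Y$. Replacing $f$ by $-f$ exchanges the two indices, and exchanges the two integrals up to sign.

The shape of the ball does not matter. Let $\rho\ge0$ be a continuous definable function on a compact definable neighbourhood of $p$, vanishing only at $p$. For $0<\delta\ll\epsilon\ll1$, put
\[
N_\epsilon=\{\rho\le\epsilon\},\qquad L(Y)=Y\cap N_\epsilon\cap\{f\ge s+\delta\}.
\]

\begin{lemma}
\label{lem:local}
One may replace $B_\epsilon(p)$ by $N_\epsilon$ in \eqref{eq:index}. If $Y$ is closed and contains $p$, then
\[
\Index_Y^*(p)=1-\chi(L(Y)),\qquad
H_*(L(Y))\cong\varprojlim_N H_*(Y\cap N\cap\{f>s\}),
\]
where $N$ runs over all neighbourhoods of $p$ and coefficients are rational.
\end{lemma}
\begin{proof}
Let $Y$ be closed and contain $p$. Triviality of $\rho$ over $(0,\epsilon]$ gives $\chi(Y\cap N_\epsilon)=1$, whence $\chi(Y\cap N_\epsilon\cap\{f<s+\delta\})=1-\chi(L(Y))$. It also shows that inclusions among the sets $U_\epsilon=Y\cap N_\epsilon\cap\{f>s\}$ are homotopy equivalences for small $\epsilon$. So $H_*(U_\epsilon)$ is the stated limit. Triviality of $f$ over $(s,s+\delta]$ deformation retracts $U_\epsilon$ onto the compact set $L(Y)$. The limit does not involve $\rho$, so neither does $\chi(L(Y))$. Additivity extends this independence to every definable $Y$.
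\end{proof}

Call $p\in Y$ \textsc{regular} for $f|_Y$ if some neighbourhood of $p$ in $Y$ is homeomorphic to a product $F\times J$, with $J$ an open interval and $f$ the projection to $J$. Call it \textsc{critical} otherwise. The level set of $f|_Y$ through $p$ is definable, hence locally contractible. Taking product neighbourhoods in Lemma \ref{lem:local} therefore shows:
\begin{equation}
\label{eq:regular}
\text{at a regular point of a closed set $Y$, $L(Y)$ has the homology of a point.}
\end{equation}

\begin{theorem}[Baryshnikov--Ghrist {\cite[Theorem 4]{BG}}]
\label{thm:BG}
For $Y$ compact and definable,
\[
\int_Y f\dfl=\int_Y f\,\Index^*_Y\,d\chi,\qquad
\int_Y f\dce=\int_Y f\,\Index_*^Y\,d\chi.
\]
\end{theorem}
\begin{proof}
By Lemma \ref{lem:local}, the co-index is preserved by homeomorphisms that preserve $f$. By triangulation and additivity, we may then take $Y$ to be a closed simplex and $f$ affine, with maximum $m$. The lower integral is $m$, by \eqref{eq:excursion}. For convex $N$, the set $Y\cap N\cap\{f>f(p)\}$ is convex, and is empty exactly when $f(p)=m$. So $\Index^*_Y$ is the characteristic function of the face $\{f=m\}$, and $\int f\,\Index_Y^*\,d\chi=m$. For the second formula, use $-f$.
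\end{proof}

\section{Definition: Transforms, entries and exits}

From now on $A\subset V$ is compact and definable. This includes the case treated in \cite{GR}, the closure of a bounded definable open set.

\subsection{Bessel}

Fix $x\in V$ and let $d_x(y)=\|y-x\|$. The \textsc{Euler-Bessel transform} of $\one_A$ is
\[
\Bessel\one_A(x)=\int_0^\infty\chi(A\cap\{d_x=r\})\,dr.
\]
Let $S$ be the unit sphere of the norm. We identify $V-\{x\}$ with $S\times(0,\infty)$ by $(\theta,t)\mapsto x+t\theta$, so that $d_x=t$.

\begin{definition}
\label{def:exit}
Each closed ray from $x$ meets $A$ in finitely many disjoint compact intervals, some of which may be points. Their far endpoints form the \textsc{exit set} $\del_x^+A$, and their near endpoints form the \textsc{entry set} $\del_x^-A$. The point $x$ itself is omitted from both.
\end{definition}

These are definable subsets of $\del A$. Where a ray crosses a smooth part of $\del A$ transversally, the definition is that of \cite{GR}: the point is an entry if the outward halfspace contains $x$, and an exit if it does not. An isolated point of contact is both an entry and an exit. A point at which the ray touches $\del A$ while staying in $A$ on both sides is neither.

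We write $\Crit_x$ for the set of critical points of $d_x|_{\del A}$.

\subsection{Fourier}

For a nonzero covector $\xi$, the \textsc{Euler-Fourier transform} of $\one_A$ is
\[
\Fourier\one_A(\xi)=\int_0^\infty\chi(A\cap\{\xi=r\})\,dr.
\]
Choose $v$ with $\xi(v)=1$; given an inner product, take $v$ orthogonal to $\ker\xi$. Identify $V$ with $\ker\xi\times\real$ by $(\theta,t)\mapsto\theta+tv$, so that $\xi=t$. Define $\del_\xi^\pm A$ as above, using the lines directed by $v$ in place of rays. Let $\Crit_\xi$ be the set of critical points of $\xi|_{\del A}$.

\section{Computation: Index formulae along rays}

A slab that is open at its far end cannot distinguish $A$ from its exit set.

\begin{lemma}
\label{lem:ray}
For definable $D\subset S$ and $0<a<b$,
\begin{align*}
\chi\big(A\cap(D\times[a,b))\big)&=\chi\big(\del_x^+A\cap(D\times[a,b))\big),\\
\chi\big(A\cap(D\times(a,b])\big)&=\chi\big(\del_x^-A\cap(D\times(a,b])\big).
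\end{align*}
\end{lemma}
\begin{proof}
Project $(A-\del_x^+A)\cap(D\times[a,b))$ to $D$. Each fibre is a finite disjoint union of intervals $[\alpha,\beta)$, and so has $\chi=0$. By Fubini, the whole set has $\chi=0$. The second identity is the same, with intervals $(\alpha,\beta]$.
\end{proof}

\begin{theorem}[cf.\ {\cite[Theorem 4.2]{GR}}]
\label{thm:bessel}
For every compact definable $A\subset V$ and every $x\in V$,
\begin{align}
\Bessel\one_A(x)
&=\int_{\del_x^+A}d_x\dfl-\int_{\del_x^-A}d_x\dce\label{eq:first}\\
&=\int_{\Crit_x\cap\overline{\del_x^+A}}d_x\,\Index^*\,d\chi
-\int_{\Crit_x\cap\overline{\del_x^-A}}d_x\,\Index_*\,d\chi.\label{eq:second}
\end{align}
Here $\Index^*$ is the co-index of $d_x$ on $\del_x^+A$, and $\Index_*$ is its index on $\del_x^-A$. Each integrand in \eqref{eq:second} takes finitely many values and vanishes outside its domain of integration.
\end{theorem}
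\begin{proof}
\emph{Excursion sets.} Subtracting the two lines of \eqref{eq:excursion} gives
\begin{equation}
\label{eq:whole}
\Bessel\one_A(x)=\int_A d_x\dfl-\int_A d_x\dce.
\end{equation}
Lemma \ref{lem:ray}, with $D=S$, $a=r$ and $b$ large, says that $A$ may be replaced by $\del_x^+A$ in $\chi(A\cap\{d_x\ge r\})$, and by $\del_x^-A$ in $\chi(A\cap\{d_x>r\})$. This proves \eqref{eq:first}.

\emph{Boxes.} The point $x$ has weight $d_x(x)=0$, so consider $p=(\theta_0,s)\ne x$. Compute indices at $p$ with $\rho=\max(\|\theta-\theta_0\|,|t-s|)$, as Lemma \ref{lem:local} permits. Then $N_\epsilon$ is a box $D\times[s-\epsilon,s+\epsilon]$, and \eqref{eq:index} involves the slabs $D\times[s-\epsilon,s+\delta)$ and $D\times(s-\delta,s+\epsilon]$. Lemma \ref{lem:ray} gives
\[
\Index^*_A(p)=\Index^*(p),\qquad \Index_*^A(p)=\Index_*(p).
\]
Theorem \ref{thm:BG} now turns \eqref{eq:whole} into $\int_V d_x\,\Index^*\,d\chi-\int_V d_x\,\Index_*\,d\chi$.

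\emph{Supports.} The two indices vanish off $\overline{\del_x^+A}$ and $\overline{\del_x^-A}$ respectively, and both sets lie in $\del A$. Let $p\ne x$ be a regular point of $d_x|_{\del A}$. It is also regular for $d_x$ on $V$. With $A'=\overline{V-A}$, we have
\[
L(A)\cup L(A')=L(V),\qquad L(A)\cap L(A')=L(\del A).
\]
By \eqref{eq:regular}, both right-hand sides have the homology of a point. By Mayer--Vietoris, so does $L(A)$. Hence $\Index^*(p)=\Index_A^*(p)=0$, and $\Index_*(p)=0$ follows on using $-d_x$. This proves \eqref{eq:second}.
\end{proof}

Since the integrands vanish off $\Crit_x$, any larger set will do, such as the critical set in the smooth or stratified sense \cite{GM}.

The even-dimensional form of the theorem is a consequence of Poincar\'e duality, as it is in \cite[Corollary 4.3]{GR}.

\begin{corollary}
\label{cor:even}
If $n=\dim V$ is even and $A$ is a topological $n$-manifold with boundary, then
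\[
\Bessel\one_A(x)=\int_{\del A}d_x\dfl=\int_{\Crit_x}d_x\,\Index^*_{\del A}\,d\chi.
\]
\end{corollary}
\begin{proof}
Write $f=d_x$ and $W=(A-\del A)\cap\{f<r\}$. This is an open $n$-manifold, so by duality $\chi(W)$ is the alternating sum of its Betti numbers. A collar shows that $W$ is homotopy equivalent to $A\cap\{f<r\}$. For all but finitely many $r$, the latter is homotopy equivalent to $A\cap\{f\le r\}$, by Hardt triviality. For such $r$ we get $\chi(W)=\chi(A\cap\{f\le r\})$, that is,
\[
-\chi(\del A\cap\{f<r\})=\chi(A\cap\{f=r\}).
\]
Large $r$ gives $\chi(\del A)=0$, so the left side also equals $\chi(\del A\cap\{f\ge r\})$. Now apply \eqref{eq:excursion}, Theorem \ref{thm:BG} and \eqref{eq:regular}.
\end{proof}

The manifold hypothesis is used, though not stated, in \cite{GR}. It is needed: for two triangles meeting only at a vertex $p$, the first equality is off by $d_x(p)$. The index $\Index_*$ printed there should be the co-index, as a disc shows.

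\begin{theorem}[cf.\ {\cite[Theorem 4.4]{GR}}]
\label{thm:fourier}
For every compact definable $A\subset V$ and every $\xi\ne0$,
\begin{align*}
\int_{-\infty}^\infty\chi(A\cap\{\xi=r\})\,dr
&=\int_{\del_\xi^+A}\xi\dfl-\int_{\del_\xi^-A}\xi\dce\\
&=\int_{\Crit_\xi\cap\overline{\del_\xi^+A}}\xi\,\Index^*\,d\chi
-\int_{\Crit_\xi\cap\overline{\del_\xi^-A}}\xi\,\Index_*\,d\chi,
\end{align*}
with indices taken on $\del_\xi^+A$ and $\del_\xi^-A$ respectively. Under the hypotheses of Corollary \ref{cor:even}, this also equals $\int_{\del A}\xi\dfl=\int_{\Crit_\xi}\xi\,\Index^*_{\del A}\,d\chi$.
\end{theorem}
\begin{proof}
With $\ker\xi$ in place of $S$, the proof of Lemma \ref{lem:ray} applies to all real $a<b$. Subtracting the lines of \eqref{eq:excursion} shows that the left side is $\int_A\xi\dfl-\int_A\xi\dce$. The additional sets $\{\xi<-r\}$ and $\{\xi\le-r\}$ in \eqref{eq:excursion} cut $A$ in slabs of type $[a,b)$ and $(a,b]$ respectively, so the lemma covers them too. The remaining steps, and the proof of Corollary \ref{cor:even}, hold verbatim with $\xi$ for $d_x$.
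\end{proof}

The left side is $\Fourier\one_A(\xi)$ when $\xi\ge0$ on $A$, which \cite{GR} assumes in writing $\xi:\del A\to[0,\infty)$. In general, $\Fourier\one_A(\xi)$ is obtained by applying the theorem to $A\cap\{\xi\ge0\}$.

\section{Application: Smooth domains and grazing rays}

The results above are complete. This section compares them with the version in which $\del_x^\pm A$ are replaced throughout by their closures.

For smooth domains, the critical point formula is the same in both versions.

\begin{corollary}
Suppose that $A$ is a domain with $C^1$ boundary and that the norm is $C^1$ away from $0$. Then \eqref{eq:second} holds with or without the closures, and both indices may be computed on $\del A$.
\end{corollary}
\begin{proof}
At $p\in\Crit_x-\{x\}$, the differential of $d_x$ vanishes on $T_p\del A$ but not along the ray. So the rays are transverse to $\del A$ near $p$. There $\del A$ coincides with one of $\del_x^\pm A$ and misses the other.
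\end{proof}

The boundary formula \eqref{eq:first}, on the other hand, does not survive taking closures.

\begin{example}
\label{ex:cavity}
In Euclidean $\real^3$, let $x=0$, and let $A$ be the closed ball of radius $5$ with the open ellipsoid $y_1^2/4+y_2^2+(y_3-2)^2<1$ removed. The rays graze the cavity along the ellipse
\[
T=\{y_3=3/2,\ \ y_1^2/4+y_2^2=3/4\}.
\]
Points of $T$ are neither entries nor exits, and taking closures adds exactly $T$ to both sets. On $T$, the function $d_x$ takes each value strictly between $\sqrt3$ and $\sqrt{21}/2$ four times, and these are its extreme values. The right side of \eqref{eq:first} therefore increases by
\[
\int_T d_x\dfl-\int_T d_x\dce=\int_0^\infty\chi(T\cap\{d_x=r\})\,dr=2\sqrt{21}-4\sqrt3>0,
\]
and no longer equals $\Bessel\one_A(x)$.
\end{example}

This effect is invisible for typical planar domains, the setting of the simulations in \cite{GR}. Suppose that $A\subset\real^2$ is a surface with boundary, and that $\del A$ contains no segment of a ray from $x$. Near a point $p\in\del A-\{x\}$, each of the two half-branches of $\del A$ consists only of entries or only of exits. If they lie on opposite sides of the ray through $p$, they share their type with $p$. If they lie on the same side, their types are opposite, and $p$ has both types or neither. Thus, apart from $x$, taking closures adds the same finite set to $\del_x^+A$ and to $\del_x^-A$, and its contributions cancel.

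\section{Concluding remarks}

\begin{enumerate}
\item The proof of \eqref{eq:first} uses only additivity and Fubini. Local topology enters only to interpret the indices in \eqref{eq:second}.
\item The proof matches the two terms separately: $\int_A d_x\dfl=\int_{\del_x^+A}d_x\dfl$, and likewise for the upper integral and the entry set. No cancellation between the two sides of the boundary is involved.
\item Every compactly supported constructible function is an integer combination of characteristic functions of compact definable sets. Theorems \ref{thm:bessel} and \ref{thm:fourier} thus give index formulae for all such functions. Lower-dimensional sets do not require the limit over tubular neighbourhoods suggested in \cite{GR}.
\end{enumerate}

\end{document}
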